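# A Johnson–Lindenstrauss lemma for packed curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random projection of $n$ polygonal curves with $m$ vertices each to $O(\varepsilon^{-2}\log(nm))$ dimensions preserves their Fréchet distances within a factor of $1\pm\varepsilon$. Psarros and Rohde, who proved this, asked whether it can be improved for $c$-packed curves, a standard model of realistic input.

We show that $m$ can be replaced by $c$. Every $c$-packed curve in a Hilbert space has a map into $O(\varepsilon^{-2}\log c)$ dimensions that preserves the distance between *every* two of its points within a factor of $1\pm\varepsilon$. The dimension does not depend on the number of vertices, the length or the curvature, and it is optimal. The map is piecewise linear on polygonal curves. We show that it can be neither linear nor independent of the input. We conclude with applications to Fréchet distances and clustering.

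## 1 Introduction

A multivariate time series is often modelled as a polygonal curve, with one coordinate for each measured quantity. Such curves are compared by the Fréchet distance and its relatives. Many algorithms for these distances depend heavily on the ambient dimension, so one would like to reduce it first.

The known reductions charge for every vertex: the longer a series is recorded, the more dimensions it needs. Yet a long curve can be simple at every location and scale. Driemel, Har-Peled and Wenk [DHW12] captured this by calling a curve *$c$-packed* if its length inside any ball of radius $r$ is at most $cr$. We determine how many dimensions such a curve needs.

### 1.1 Related Work

The starting point is the following result.

**Theorem 1** ([JL84]). *For every set of $N$ points in $\mathbb R^d$ and every $\varepsilon\in(0,1)$, there is a linear map into $O(\varepsilon^{-2}\log N)$ dimensions that preserves all distances in the set within a factor of $1\pm\varepsilon$.*

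Larsen and Nelson [LN17] showed that the bound is tight, even for nonlinear maps.

Meintrup, Munteanu and Rohde [MMR19a] applied random projections to the continuous Fréchet distance, with an additive error. Psarros and Rohde [PR23] removed this error in dimension $O(\varepsilon^{-2}\log(nm))$ and posed the problem of improving their result for $c$-packed curves. Ebbens, Lu and Munteanu [ELM26] simplified the proof and extended it to other distances and to surfaces. Munteanu, Russo, Saulpic and Schwiegelshohn [MRSS26] gave terminal embeddings for query curves with $\ell$ vertices in dimension $O(\ell\varepsilon^{-4}\log(nm))$. All these bounds grow with $m$. Driemel and Krivošija [DK18] showed that projecting onto a random line can distort the Fréchet distance by $\Omega(m)$ even for $c$-packed curves. Bounds for smooth manifolds [BW09, Cla08] depend on the total volume and the curvature.

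The question belongs to the search for a version of Theorem 1 that depends only on intrinsic dimension. Lang and Plaut [LP01] and Gupta, Krauthgamer and Lee [GKL03] asked whether every doubling subset of Hilbert space has a bi-Lipschitz embedding into finitely many dimensions. Gottlieb and Krauthgamer [GK15] and Bartal, Recht and Schulman [BRS11] obtained distortion $1+\varepsilon$ when every distance is first raised to a power $\alpha<1$. For the distances themselves, a recent preprint gives a negative answer [OAI26]. Packed curves are doubling, so by that result an argument for them must use more than the doubling property.

### 1.2 Our Contributions

Our main result, Theorem 17, embeds every $c$-packed curve into
$$O(\varepsilon^{-2}\log c)$$
dimensions while preserving all distances between its points within a factor of $1\pm\varepsilon$. Any $N$ points lie on a $2N$-packed curve, so this contains the dimension bound of Theorem 1.

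For $n$ curves that are $c$-packed, all Fréchet distances, including those between subcurves, are preserved in dimension $O(\varepsilon^{-2}\log(nc))$. This answers the question of [PR23]. For curves that move in a connected $c$-packed network, the dimension is $O(\varepsilon^{-2}\log c)$, independent of both $n$ and $m$.

Theorem 18 shows that our bound is tight. It also shows that linear maps, and maps chosen without seeing the curve, need $\Omega(\log m)$ dimensions even for constant $c$.

The result has two limitations. The proof gives existence, not a polynomial-time algorithm. Also, edges are subdivided, which multiplies the number of vertices by $c$ and by factors polynomial in $1/\varepsilon$, $\log m$ and the logarithm of the spread.

The proof has three steps.

1. From most of its points, a packed curve is seen in few directions, even over all scales together. So a random matrix fails only on a small fraction of the length.
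2. Where the matrix is about to fail, we replace it by one at distance at most $\varepsilon$ that works on most of that region. Gaussian isoperimetry shows that such repairs can be continued indefinitely.
3. We glue the matrices. The repaired regions have small total diameter, so they can be collapsed to points. This keeps the errors of successive repairs from adding up.

The first step is in the spirit of the analyst's travelling salesman theorem [Jon90, Sch07]; we give a direct proof of what we need. The decomposition into regions follows the idea of Whitney covers and of the corona decompositions of David and Semmes [DS93]. Gluing local random projections appears in [GK15, BRS11], and collapsing sets of small length is a familiar device in geometric measure theory. The main new ingredients are the repair lemma and a gluing whose error is independent of $c$ and of the number of scales.

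### 1.3 Organization

Section 2 collects definitions and standard tools. Section 3 proves the main result and the lower bounds. Section 4 gives the applications, and Section 5 concludes. Three proofs are deferred to Appendix A.

## 2 Preliminaries

We write $B(x,r)$ and $\bar B(x,r)$ for open and closed balls, and $\|\cdot\|$ for the Euclidean and operator norms. Between matrices, $\operatorname{dist}$ refers to the Frobenius norm, which bounds the operator norm. We let $N(X,\eta)$ be the least number of closed balls of radius $\eta$ that cover $X$. The letter $C$ and all $O(\cdot)$ notation denote absolute constants.

**Definition 2.** Let $c\ge2$. A curve is *$c$-packed* if its length inside every ball of radius $r$, counted with multiplicity, is at most $cr$. The *spread* $\Phi$ of a polygonal curve is one plus the ratio of the largest to the smallest distance between distinct vertices.

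We allow consecutive vertices to be collinear. A polygonal curve with $m$ vertices is $2m$-packed.

**Definition 3.** A map $f$ is a *$(1\pm\varepsilon)$-embedding* of a set $X$ if $\big|\|f(y)-f(z)\|-\|y-z\|\big|\le\varepsilon\|y-z\|$ for all $y,z\in X$. An embedding of a curve means an embedding of its image.

The Fréchet distance $d_{\mathrm F}(\sigma,\tau)$ is the infimum of $\max_u\|\sigma(\phi(u))-\tau(\phi'(u))\|$ over increasing homeomorphisms $\phi,\phi'$ of $[0,1]$. The weak Fréchet distance allows all continuous $\phi,\phi'$ that fix the endpoints.

A *random matrix* is a $t\times d$ matrix with independent Gaussian entries of mean $0$ and variance $1/t$. The first tool below combines Gordon's theorem with Dudley's entropy bound.

**Theorem 4** ([Gor88], [Ver18, Sections 8.1 and 9.1]). *Let $X$ be a set of unit vectors and $u\ge1$. With probability at least $1-2\exp(-u^2)$, a random matrix $A$ satisfies*
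$$\sup_{v\in X}\big|\|Av\|-1\big|\le \frac C{\sqrt t}\Big(u+\int_0^1\sqrt{\log N(X,\eta)}\,d\eta\Big).$$

**Theorem 5** (Gaussian isoperimetry, see [Led01]). *If $W$ is closed and a random matrix $A$ lies in $W$ with probability at least $1/2$, then $\Pr[\operatorname{dist}(A,W)>\varepsilon]\le\exp(-t\varepsilon^2/2)$.*

We also use Vitali's lemma: a finite family of balls has a disjoint subfamily whose threefold dilates cover the union. It yields the Hardy–Littlewood inequality.

**Theorem 6.** *Let $\nu$ be a finite Borel measure on $\mathbb R$ and $a>0$. The numbers $R$ with $\nu([R-D,R+D])>aD$ for some $D>0$ form a set of Lebesgue measure at most $6\nu(\mathbb R)/a$.*

## 3 Nonlinear Embeddings Preserve Packed Curves

Fix a nonconstant $c$-packed polygonal curve $\tau$ in $\mathbb R^d$ with $m$ vertices, and let $\varepsilon\le10^{-3}$. We construct a $(1\pm O(\varepsilon))$-embedding and rescale $\varepsilon$ at the end.

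Attach a ray to each end of $\tau$, regard the rays as edges, and replace $c$ by $c+4$. This gives a $c$-packed unit-speed curve $\gamma:\mathbb R\to\mathbb R^d$ with image $\Gamma$. Let $\mu$ be the image of Lebesgue measure under $\gamma$. Then
$$2r\le\mu(B(x,r))\le cr\qquad(x\in\Gamma,\ r>0).\tag{1}$$
The upper bound also holds for closed balls and arbitrary centers. Comparing measures gives, for $r\le R$,
$$\text{every $r$-separated subset of }\Gamma\cap\bar B(x,R)\text{ has at most }2cR/r\text{ points.}\tag{2}$$

Let $\operatorname{lfs}(x)$ be the distance from $x\in\mathbb R^d$ to the second nearest of the distinct vertices. This function is $1$-Lipschitz. We scale so that $\operatorname{lfs}\ge400$ everywhere. An edge meeting $B(x,\operatorname{lfs}(x)/2)$ must leave $B(x,\operatorname{lfs}(x))$, so there are at most $2c$ such edges.

### 3.1 Random matrices are good at most points

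**Definition 7.** For $x\in\Gamma$ and $R>0$, let
$$\operatorname{Sec}_R(x)=\Big\{\tfrac{y-z}{\|y-z\|}: y,z\in\Gamma,\ \|x-y\|<\|y-z\|<R\Big\}.$$
Let $\operatorname{Loc}(x)$ be the set of all $(y-z)/\|y-z\|$ where $y\ne z$ lie on edges that meet $B(x,\operatorname{lfs}(x)/2)$. A matrix $A$ is *good at $(x,R)$* if $|\|Av\|-1|\le\varepsilon$ for all $v\in\operatorname{Sec}_R(x)\cup\operatorname{Loc}(x)$.

The set $\operatorname{Loc}(x)$ lies in $4c^2$ subspaces of dimension at most three, so $N(\operatorname{Loc}(x),\eta)\le4c^2(3/\eta)^3$ for $\eta<1$. The set $\operatorname{Sec}_R(x)$ involves all scales below $R$. The next lemma, proved in Appendix A, says that it is nevertheless small on average.

**Lemma 8.** *For all $x_0\in\Gamma$, $R>0$ and $\eta\in(0,1)$,*
$$\int_{B(x_0,R)}N(\operatorname{Sec}_R(x),\eta)\,d\mu(x)\le(c/\eta)^{O(1)}R.$$

**Lemma 9.** *Let $\theta\in(0,1)$ and $t\ge C\varepsilon^{-2}\log(c/\theta)$. For all $x_0\in\Gamma$ and $R>0$, a random matrix $A$ satisfies*
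$$\mathbb E\,\mu\{x\in B(x_0,R): A\text{ is not good at }(x,R)\}\le\theta R.$$

*Proof.* Apply Lemma 8 and Markov's inequality with $\eta=2^{-i}$ for every $i\ge1$. Outside a set of measure $\theta R/2$, we get $N(\operatorname{Sec}_R(x),2^{-i})\le(c2^i)^{O(1)}/\theta$ for all $i$. For such $x$, the entropy integral of $\operatorname{Sec}_R(x)\cup\operatorname{Loc}(x)$ is $O(\sqrt{\log(c/\theta)})$. By Theorem 4, $A$ fails to be good at $(x,R)$ with probability at most $\theta/(2c)$. Integrate and use (1). ∎

### 3.2 Repairing a matrix

Let $\delta=10^{-8}c^{-2}$. By recursion on the *level* $j\ge0$, define
$$Z_j(A)=\{x\in\Gamma: A\text{ is not good at }(x,2^j),\text{ or }\operatorname{dist}(A,W_i(x))>\varepsilon\text{ for some }0\le i<j\},$$
$$W_j(x)=\{A:\mu(Z_j(A)\cap B(x,2^j))\le\delta2^j\}.$$
Call the points of $\Gamma\setminus Z_j(A)$ *safe*. At a safe point the matrix is good. Moreover, at every lower level it can be moved by $\varepsilon$ to a matrix for which almost all nearby points are safe. Note that $Z_j(A)\subseteq Z_{j+1}(A)$.

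By induction, "$x\in Z_j(A)$" is an open condition on $(x,A)$, and "$A\in W_j(x)$" is a closed one. Indeed, goodness is a closed condition, the measure defining $W_j$ is lower semicontinuous by Fatou's lemma, and "$\operatorname{dist}(A,W_i(x))\le\varepsilon$" is closed by compactness. This settles measurability below.

**Lemma 10.** *If $t\ge C\varepsilon^{-2}\log c$, then $W_j(x)\neq\emptyset$ for all $j\ge0$ and $x\in\Gamma$.*

*Proof.* Put $\alpha=\delta/(48c^2)$. We prove by induction on $j$ that a random matrix $A$ satisfies
$$\mathbb E\,\mu(Z_j(A)\cap B(x_0,2^j))\le\alpha2^j\qquad\text{for all }x_0\in\Gamma.\tag{3}$$
Markov's inequality then gives $\Pr[A\in W_j(x_0)]\ge1/2$. For $j=0$, inequality (3) follows from Lemma 9. Assume it for all levels below $j$.

Call a set $I\subseteq\{0,\dots,j-1\}$ *compatible at $x$* if $A$ lies in $\bigcap_{i\in I}W_i(x)$ with probability at least $1/2$. Singletons are compatible. For $k<j$, let $n_k(x)$ be the least number of compatible sets that cover $\{0,\dots,k\}$. We claim that
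$$\int_{B(x_0,2^k)}n_k\,d\mu\le2c\,2^k\qquad\text{for all }x_0\in\Gamma.\tag{4}$$

We use induction on $k$. Let $X$ be the set of $x\in\Gamma\cap B(x_0,2^k)$ with $n_k(x)>1$. For $x\in X$, let $i(x)$ be the largest $i$ for which $\{i,\dots,k\}$ is not compatible. Then $i(x)<k$ and $n_k(x)\le1+n_{i(x)}(x)$.

Repeatedly pick an uncovered point $x_a\in X$ with the largest value $i_a=i(x_a)$, and cover $B(x_a,2^{i_a})$. This stops after finitely many steps. Every $x\in X$ lies in a chosen ball with $i_a\ge i(x)$, and the half-size balls $B(x_a,2^{i_a-1})$ are disjoint. By (1) and the hypothesis for smaller $k$,
$$\int_{B(x_0,2^k)}n_k\,d\mu\le c2^k+\sum_a\int_{B(x_a,2^{i_a})}n_{i_a}\,d\mu\le c2^k+2c\sum_a2^{i_a}.$$
So it suffices to show $\sum_a2^{i_a}\le2^{k-1}$.

Say that $a$ *fails* if $A\notin W_i(x_a)$ for some $i\in\{i_a,\dots,k\}$. Each $a$ fails with probability greater than $1/2$. For each failing $a$, choose such an $i$. The ball $B(x_a,2^i)$ contains the half-size ball of $a$, lies in $B(x_0,2^{k+1})$, and meets $Z_k(A)$ in measure greater than $\delta2^i$. Vitali's lemma for these balls, together with (1), gives
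$$\sum_{a\text{ fails}}2^{i_a}\le\frac{3c}\delta\,\mu\big(Z_k(A)\cap B(x_0,2^{k+1})\big).$$
By (2), $\Gamma\cap B(x_0,2^{k+1})$ is covered by $4c$ balls of radius $2^k$ centered on $\Gamma$. Taking expectations and using (3) at level $k$, we get $\frac12\sum_a2^{i_a}\le(12c^2\alpha/\delta)2^k=2^{k-2}$. This proves (4).

Now apply Theorem 5 to the intersection belonging to each compatible set:
$$\Pr[\operatorname{dist}(A,W_i(x))>\varepsilon\text{ for some }i<j]\le n_{j-1}(x)\exp(-t\varepsilon^2/2).$$
By (2) and (4), the integral of the right side over $B(x_0,2^j)$ is at most $4c^22^j\exp(-t\varepsilon^2/2)\le\alpha2^j/2$. Lemma 9 with $\theta=\alpha/2$ bounds the other part of $Z_j(A)$, and (3) follows. ∎

From now on, $t=O(\varepsilon^{-2}\log c)$ is fixed as in Lemma 10.

### 3.3 Cells

We organize the repairs into a tree of regions. Each region has its own matrix, whose unsafe points are sparse near the boundary at every scale. Let $\beta=1/100$.

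**Definition 11.** A *cell* is a set $U\subseteq\bar B(x_U,2s_U)$ together with a center $x_U\in\Gamma$, a size $s_U\in\{1,2,4,\dots\}$, a matrix $A_U$, and a finite union of spheres $\Sigma_U\supseteq\partial U$. Write
$$j_U=\log_2(64s_U),\quad Z_U=Z_{j_U}(A_U),\quad b_U(y)=\operatorname{dist}(y,\Sigma_U),\quad g_U(y)=\operatorname{dist}(y,\Gamma\setminus Z_U).$$
We require that
$$\mu\{y\in Z_U\cap B(x_U,10s_U): b_U(y)\le D\}\le\beta D\qquad\text{for all }D>0.\tag{5}$$

Note that $b_U\le2s_U$ on $U$, and that $b_U(y)\le\|y-z\|$ whenever $y\in U$ and $z\notin U$.

**Lemma 12.** *Every cell $U$ has finitely many disjoint cells $V$, called its children, such that the following hold.*

- *(a) $g_U(y)\le\beta b_U(y)$ for all $y\in\Gamma\cap U$.*
- *(b) $\|A_V-A_U\|\le\varepsilon$ and $s_V>\operatorname{lfs}(x_V)/400$.*
- *(c) The ball $B_V=\bar B(x_V,2s_V)$ lies in $U$. Every $y\in B_V$ satisfies $s_V\le\beta b_U(y)/5$ and $g_U(y)\le22s_V$.*
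- *(d) For every $D>0$, the children with $b_U(x_V)\le D$ have total size at most $2\beta D$.*
- *(e) Every $y\in\Gamma\cap U$ that lies in no child has $g_U(y)<\operatorname{lfs}(y)/20$.*

*Proof.* Write $g=g_U$ and $b=b_U$. For (a), let $r=\min\{g(y),2s_U\}$. Then $\Gamma\cap B(y,r)\subseteq Z_U$, so (1) and (5) give $2r\le\beta(b(y)+r)$. Hence $r\le\beta b(y)<2s_U$, and so $r=g(y)$.

*Centers.* Let $Y=\{x\in\Gamma\cap U:g(x)\ge\operatorname{lfs}(x)/20\}$. For $x\in Y$, let $s(x)$ be the power of two in $(g(x)/20,g(x)/10]$. Then
$$1\le\operatorname{lfs}(x)/400<s(x)\le\beta b(x)/10<s_U.\tag{6}$$
Repeatedly pick an uncovered point $x_k\in Y$ with the largest value $s_k=s(x_k)$, and cover $B(x_k,s_k)$. We obtain finitely many points with $\|x_k-x_l\|\ge\max\{s_k,s_l\}$ for $k\ne l$.

Call $k$ and $l$ *neighbors* if $\bar B(x_k,2s_k)$ and $\bar B(x_l,2s_l)$ meet, allowing $k=l$. Neighbors satisfy $|g(x_k)-g(x_l)|\le(g(x_k)+g(x_l))/5$. So $s_k<3s_l$, and therefore $s_k\le2s_l$. By (2), each $k$ has at most $24c$ neighbors.

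*Matrices.* Let $j_k=\log_2(64s_k)<j_U$. Choose $x_k'\in\Gamma\setminus Z_U$ with $\|x_k-x_k'\|<20s_k$. Since $x_k'$ is safe, there is $A_k\in W_{j_k}(x_k')$ with $\|A_k-A_U\|\le\varepsilon$. Let $\nu_k$ be the restriction of $\mu$ to $Z_{j_k}(A_k)\cap B(x_k,10s_k)$. This ball lies in $B(x'_k,2^{j_k})$, so $\nu_k$ has mass at most $64\delta s_k$.

*Radii.* Add the measures $\nu_l$ over the neighbors $l$ of $k$, and push the sum to $\mathbb R$ by $y\mapsto\|y-x_k\|$. Its mass is at most $24c\cdot128\delta s_k$. Apply Theorem 6 with $a=\beta/(24c)$. By the choice of $\delta$, the exceptional set has measure less than $s_k$. So some $R_k\in[s_k,2s_k]$ satisfies
$$\nu_l\{y:\big|\|y-x_k\|-R_k\big|\le D\}\le\beta D/(24c)$$
for all $D>0$ and all neighbors $l$ of $k$.

*Children.* Set $V_k=\bar B(x_k,R_k)\setminus\bigcup_{l<k}\bar B(x_l,R_l)$, with center $x_k$, size $s_k$ and matrix $A_k$. Let $\Sigma_{V_k}$ be the union of the spheres $\partial B(x_l,R_l)$ over the neighbors $l$ of $k$. It contains $\partial V_k$. Summing the last inequality over these spheres gives (5) for $V_k$.

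The children are disjoint and cover $Y$, which gives (e). Property (b) holds by construction and (6). By (6), the ball $\bar B(x_k,2s_k)$ avoids $\partial U$, and $b\ge b(x_k)/2$ on it. Together with $g(x_k)<20s_k$, this gives (c).

For (d), consider the sets $\Gamma\cap B(x_k,s_k/2)$ with $b(x_k)\le D$. They are disjoint, have measure at least $s_k$, and lie in $Z_U\cap U\cap\{b\le2D\}$. Now apply (5). ∎

To start the tree, take $x_0\in\tau$ and a power of two $s\ge2\operatorname{diam}\tau$. By Lemma 10, choose $A_0\in W_j(x_0)$, where $2^j=64s$. As above, Theorem 6 gives $R\in[s,2s]$ such that $\bar B(x_0,R)$, with its boundary sphere and the matrix $A_0$, is a cell of size $s$. This is the *root*. It contains $B(y,\operatorname{lfs}(y)/4)$ for every $y\in\tau$.

Apply Lemma 12 recursively. Sizes strictly decrease and are at least $1$, so the tree is finite.

### 3.4 Gluing

The following map vanishes on the boundary of a cell and is an exact translation on each child.

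**Lemma 13.** *For every cell $U$ there is a $16$-Lipschitz map $\psi_U:\mathbb R^d\to\mathbb R^d$ such that $\|\psi_U(y)\|\le b_U(y)$ for all $y$, and $y-\psi_U(y)$ is constant on each child of $U$.*

*Proof.* Write $b=b_U$. For a child $V$, the function $b$ maps $B_V$ into $I_V=[b(x_V)-2s_V,\,b(x_V)+2s_V]$. Let $\lambda(y)$ be the length of $[0,b(y)]\setminus\bigcup_VI_V$. Then $\lambda$ is $1$-Lipschitz and constant on each $B_V$. If $I_V$ meets $[0,D]$, then $b(x_V)\le2D$ by Lemma 12(c). By Lemma 12(d), such intervals have total length at most $16\beta D$. Hence $b/2\le\lambda\le b$.

For a ball $\bar B(p,r)$, consider the map that moves each point towards $p$ by distance $r$, stopping at $p$. It is $1$-Lipschitz and collapses the ball to a point.

For $i\in\mathbb Z$, we define $Q_i$ by treating the children with $b(x_V)\le2^{i+2}$ one at a time. Start with the identity. If $Q$ is the current map, follow it by the collapse of $\bar B(Q(x_V),2s_V)$, a ball that contains $Q(B_V)$. The resulting map $Q_i$ is $1$-Lipschitz and constant on each treated $B_V$. By Lemma 12(d), it moves every point by at most $16\beta2^i\le2^i$.

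Let $\chi_i$ be the piecewise linear hat function with support $[2^{i-1},2^{i+1}]$ and $\chi_i(2^i)=1$. For $u>0$ we have $\sum_i\chi_i(u)=1$ and $\sum_i2^i\chi_i(u)=u$. Put
$$\psi_U(y)=\sum_{i\in\mathbb Z}\chi_i(\lambda(y))\,\big(y-Q_i(y)\big).$$
Each summand is $4$-Lipschitz, and at most two are nonzero at any point. So $\psi_U$ is $16$-Lipschitz. Also $\|\psi_U(y)\|\le\lambda(y)\le b(y)$.

Finally, let $y\in B_V$. If $\chi_i(\lambda(y))\ne0$, then $b(x_V)\le2\lambda(y)\le2^{i+2}$, so $Q_i$ is constant on $B_V$. Thus $y-\psi_U(y)=\sum_i\chi_i(\lambda(y))Q_i(y)$ is constant on $B_V$. ∎

Write $U^+$ for the parent of $U$, and define $F:\mathbb R^d\to\mathbb R^t$ by
$$F(y)=A_0y+\sum_{U\ne\text{root}}\mathbf 1_U(y)\,(A_U-A_{U^+})\,\psi_U(y).$$

**Lemma 14.** *Let $y,z$ lie in the root, and let $U$ be the smallest cell containing both. Then*
$$\|F(y)-F(z)-A_U(y-z)\|\le21\varepsilon\|y-z\|.$$

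*Proof.* Put $D=\|y-z\|$. If $V$ is a proper ancestor of $U$, then $y$ and $z$ lie in the same child of $V$, so $\psi_V(y)-\psi_V(z)=y-z$.

Suppose that $U$ is not the root. Then the terms of its proper ancestors, including $A_0$, telescope to $A_{U^+}(y-z)$. This is within $\varepsilon D$ of $A_U(y-z)$. The term of $U$ itself contributes at most $16\varepsilon D$. If $U$ is the root, it contributes exactly $A_U(y-z)$.

The cells that contain $y$ but not $z$ form a chain $V_1\supset V_2\supset\cdots$. We have $b_{V_1}(y)\le D$, and Lemma 12(c) gives $b_{V_{a+1}}(y)\le2s_{V_{a+1}}\le b_{V_a}(y)/2$. By Lemma 13, these cells contribute at most $2\varepsilon D$ in total. The same holds for the cells that contain $z$ but not $y$. ∎

**Lemma 15.** *Let $y\in\tau$ and $L=\operatorname{lfs}(y)$.*

- *(i) If $z\in\tau$ and $D=\|y-z\|\ge L/16$, then $\big|\|F(y)-F(z)\|-D\big|\le23\varepsilon D$.*
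- *(ii) There is a matrix $A_y$ that is a $(1\pm\varepsilon)$-embedding of $\Gamma\cap B(y,L/4)$, such that $F-A_y$ is $23\varepsilon$-Lipschitz on $B(y,L/4)$.*

*Proof.* (i) Let $U$ be the smallest cell containing $y$ and $z$. Then $D\le4s_U$. We find a cell $V$, equal to $U$ or to a child of $U$, with $g_V(y)<D<64s_V$.

- If $y$ lies in no child, take $V=U$ and use Lemma 12(e).
- If $y$ lies in a child $U'$ and $D\ge64s_{U'}$, take $V=U$ and use Lemma 12(c).
- If $y$ lies in a child $U'$ and $D<64s_{U'}$, take $V=U'$. Since $z\notin U'$, Lemma 12(a) gives $g_V(y)\le\beta b_V(y)\le\beta D$.

So there is $x\in\Gamma\setminus Z_V$ with $\|x-y\|<D<2^{j_V}$. The matrix $A_V$ is good at $(x,2^{j_V})$, and hence $|\|A_V(y-z)\|-D|\le\varepsilon D$. Now use $\|A_V-A_U\|\le\varepsilon$ and Lemma 14.

(ii) Let $B=B(y,L/4)$, and let $U$ be the smallest cell containing $B$. We claim that no grandchild $V$ of $U$ meets $B$. Suppose $w\in V\cap B$. Since $V^+$ does not contain $B$, we have $b_{V^+}(w)\le L/2$. Lemma 12(c) then gives $s_V\le L/1000$. It follows that $\|x_V-y\|\le L/2$, so $\operatorname{lfs}(x_V)\ge L/2$. Now Lemma 12(b) gives $s_V>L/800$, a contradiction.

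Thus the smallest cell containing any one or two points of $B$ is $U$ or a child of $U$. Let $U_y$ be the smallest cell containing $y$, and put $A_y=A_{U_y}$. The Lipschitz bound follows from Lemmas 14 and 12(b).

By Lemma 12(e), there is $x\in\Gamma\setminus Z_{U_y}$ with $\|x-y\|<L/20$. Then $B\subseteq B(x,\operatorname{lfs}(x)/2)$. So $\operatorname{Loc}(x)$ contains every direction between two points of $\Gamma\cap B$, and $A_y$ is good at $x$. ∎

Lemma 15 shows that $F$ is a $(1\pm24\varepsilon)$-embedding of $\tau$. To keep the image polygonal, we smooth $F$ and interpolate it on graded triangulations. The proof is in Appendix A.

**Lemma 16.** *Let $\rho=23\varepsilon$. There is a map $f:\mathbb R^d\to\mathbb R^t$ with the following properties for every $y\in\tau$, where $L=\operatorname{lfs}(y)$.*

- *$\|f(y)-F(y)\|\le\rho L$.*
- *$f-A_y$ is $17\rho$-Lipschitz on $B(y,L/16)$.*
- *Every segment in $B(y,L/16)$ splits into $O(d^5)$ pieces on which $f$ is affine.*

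### 3.5 Main result

**Theorem 17.** *Let $\tau$ be a $c$-packed curve in a Hilbert space, and let $\varepsilon\in(0,1)$. Then $\tau$ has a $(1\pm\varepsilon)$-embedding $f$ into $\mathbb R^t$ with*
$$t=O(\varepsilon^{-2}\log c).$$
*If $\tau$ is polygonal with $m$ vertices and spread $\Phi$, then $f$ can be chosen affine on each edge of a subdivision of $\tau$ with $O\big(cm\log\Phi\cdot(\varepsilon^{-2}\log m)^5\big)$ edges.*

*Proof.* First let $\tau$ be polygonal. It lies in a finite-dimensional subspace, and all directions between its points lie in $m^2$ subspaces of dimension at most three. As in [ELM26], Theorem 4 gives a linear $(1\pm\varepsilon)$-embedding into $d=O(\varepsilon^{-2}\log m)$ dimensions. For small $\varepsilon$, this changes $c$ and $\Phi$ by constant factors. Apply the construction above to the image, and take $f$ from Lemma 16.

Let $y,z\in\tau$ and $D=\|y-z\|$. If $D<\operatorname{lfs}(y)/16$, then Lemmas 15(ii) and 16 give $\|f(y)-f(z)\|=(1\pm O(\varepsilon))D$. Otherwise $\operatorname{lfs}(y)+\operatorname{lfs}(z)\le33D$, and Lemmas 15(i) and 16 give the same conclusion. Rescaling $\varepsilon$ proves the distortion bound.

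To count pieces, walk along each edge in steps of length $\operatorname{lfs}(y)/20$, where $y$ is the current point. The number of steps is $O(m+\int_\tau d\mu/\operatorname{lfs})$. Split this integral according to the second nearest vertex $v$. Only $O(\log\Phi)$ dyadic annuli around $v$ are involved, and each contributes at most $2c$ by (1). So there are $O(cm\log\Phi)$ steps, each with $O(d^5)$ pieces.

Now let $\tau$ be any $c$-packed curve. Cut it into $2^k$ arcs of equal length $h$, and join their endpoints by a polygonal curve. If an edge meets $B(x,r)$, its arc lies in $B(x,r+2h)$. So at most $c(r+2h)/h$ edges meet $B(x,r)$, each in length at most $\min\{h,2r\}$. Hence the polygonal curve is $6c$-packed.

Embed these curves so that their common first point goes to $0$. Their vertex sets are nested and have dense union. By a diagonal argument, a subsequence of the embeddings converges on this union. The limit extends by continuity to a $(1\pm\varepsilon)$-embedding of $\tau$. ∎

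### 3.6 Lower bounds

The dimension in Theorem 17 is optimal, and the embedding must be nonlinear and depend on the curve. The proof is in Appendix A.

**Theorem 18.** *Let $c$ and $m$ be sufficiently large.*

- *(a) For $c^{-0.4}\le\varepsilon\le1/4$, there is a $c$-packed polygonal curve all of whose $(1\pm\varepsilon)$-embeddings have dimension $\Omega(\varepsilon^{-2}\log c)$.*
- *(b) For $m^{-0.2}\le\varepsilon\le1/4$, there is a $14$-packed curve with at most $m$ vertices all of whose linear $(1\pm\varepsilon)$-embeddings have dimension $\Omega(\varepsilon^{-2}\log m)$.*
- *(c) Let $f:\mathbb R^m\to\mathbb R^t$ be a random map, not necessarily linear. Suppose that for each $14$-packed curve with at most $m$ vertices, $f$ is a $(1\pm\frac12)$-embedding with probability at least $1/2$. Then $t=\Omega(\log m)$.*

## 4 Application to Fréchet Distances and Clustering

**Corollary 19.** *Let $T$ be a set of $n$ polygonal curves in $\mathbb R^d$, each $c$-packed. There is a piecewise linear $(1\pm\varepsilon)$-embedding $f$ of their union into $O(\varepsilon^{-2}\log(nc))$ dimensions. For all subcurves $\sigma,\tau$ of curves in $T$,*
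$$(1-\varepsilon)\,d_{\mathrm F}(\sigma,\tau)\le d_{\mathrm F}(f\circ\sigma,f\circ\tau)\le(1+\varepsilon)\,d_{\mathrm F}(\sigma,\tau).$$
*The same holds for the weak Fréchet and Hausdorff distances. If instead the curves in $T$ are arbitrary walks in a connected straight-line graph whose edges have total length at most $cr$ in every ball of radius $r$, then $O(\varepsilon^{-2}\log c)$ dimensions suffice.*

*Proof.* Joining the curves by $n-1$ segments gives an $n(c+2)$-packed curve. In the graph case, a closed walk that uses each edge twice is $2c$-packed. Apply Theorem 17. Each of the distances is formed by taking infima and suprema of distances between points of the curves, and $f$ preserves all of these. ∎

The discrete Fréchet distance and dynamic time warping use only the original vertices. They are therefore preserved with no subdivision.

We turn to clustering. The *median cost* of a cluster $T'\subseteq T$ is $\inf_\sigma\sum_{\tau\in T'}d_{\mathrm F}(\tau,\sigma)$, where $\sigma$ ranges over all curves in the ambient space. The *center cost* has a maximum in place of the sum. Following [MMR19b], we move centers between the two spaces by Kirszbraun's theorem [Kir34]: a Lipschitz map from a subset of one Euclidean space to another extends to the whole space with the same constant.

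**Corollary 20.** *The map of Corollary 19 preserves the median and center costs of all clusters within a factor of $1\pm\varepsilon$. Hence it preserves the cost of every partition into $k$ clusters, for every $k$. Under the discrete Fréchet distance, this remains true when centers are restricted to at most $\ell$ vertices, for every $\ell$.*

*Proof.* Extend $f$ to a $(1+\varepsilon)$-Lipschitz map on $\mathbb R^d$, and extend $f^{-1}$ to a $(1-\varepsilon)^{-1}$-Lipschitz map on $\mathbb R^t$. Composing a center with either extension gives a center in the other space. Its distance to each input curve grows by at most the Lipschitz constant. In the discrete case, apply the extensions to the vertices of the center. ∎

For the continuous Fréchet distance we make no claim about centers with boundedly many vertices, since the extensions can bend their edges.

## 5 Conclusion

For dimension reduction, a $c$-packed curve behaves like a set of $c$ points, however long it is. This gain is out of reach for linear maps and for maps chosen independently of the input.

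The main open question is algorithmic. Lemma 10 obtains the repaired matrices from the isoperimetric inequality, and we do not know how to find them in polynomial time. It would also be useful to remove the spread from the bound on the number of vertices. Finally, our gluing relies on regions of small total diameter, and we do not know whether a similar theorem holds for surfaces of bounded area density.

## References

- [BRS11] Y. Bartal, B. Recht, L. J. Schulman. Dimensionality reduction: beyond the Johnson–Lindenstrauss bound. SODA 2011.
- [BW09] R. G. Baraniuk, M. B. Wakin. Random projections of smooth manifolds. *Found. Comput. Math.* 9, 2009.
- [Cla08] K. L. Clarkson. Tighter bounds for random projections of manifolds. SoCG 2008.
- [DHW12] A. Driemel, S. Har-Peled, C. Wenk. Approximating the Fréchet distance for realistic curves in near linear time. *Discrete Comput. Geom.* 48, 2012.
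- [DK18] A. Driemel, A. Krivošija. Probabilistic embeddings of the Fréchet distance. WAOA 2018.
- [DS93] G. David, S. Semmes. *Analysis of and on Uniformly Rectifiable Sets.* AMS, 1993.
- [ELM26] M. Ebbens, J. Lu, A. Munteanu. Dimension reduction for curves: simplified and generalized. ESA 2026. arXiv:2607.03112.
- [Fre42] H. Freudenthal. Simplizialzerlegungen von beschränkter Flachheit. *Ann. of Math.* 43, 1942.
- [GK15] L.-A. Gottlieb, R. Krauthgamer. A nonlinear approach to dimension reduction. *Discrete Comput. Geom.* 54, 2015.
- [GKL03] A. Gupta, R. Krauthgamer, J. R. Lee. Bounded geometries, fractals, and low-distortion embeddings. FOCS 2003.
- [Gor88] Y. Gordon. On Milman's inequality and random subspaces which escape through a mesh in $\mathbb R^n$. *Geometric Aspects of Functional Analysis*, 1988.
- [IN07] P. Indyk, A. Naor. Nearest-neighbor-preserving embeddings. *ACM Trans. Algorithms* 3, 2007.
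- [JL84] W. B. Johnson, J. Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. *Contemp. Math.* 26, 1984.
- [Jon90] P. W. Jones. Rectifiable sets and the traveling salesman problem. *Invent. Math.* 102, 1990.
- [Kir34] M. D. Kirszbraun. Über die zusammenziehende und Lipschitzsche Transformationen. *Fund. Math.* 22, 1934.
- [Led01] M. Ledoux. *The Concentration of Measure Phenomenon.* AMS, 2001.
- [LN17] K. G. Larsen, J. Nelson. Optimality of the Johnson–Lindenstrauss lemma. FOCS 2017.
- [LP01] U. Lang, C. Plaut. Bilipschitz embeddings of metric spaces into space forms. *Geom. Dedicata* 87, 2001.
- [MMR19a] S. Meintrup, A. Munteanu, D. Rohde. Random projections and sampling algorithms for clustering of high-dimensional polygonal curves. NeurIPS 2019.
- [MMR19b] K. Makarychev, Y. Makarychev, I. Razenshteyn. Performance of Johnson–Lindenstrauss transform for $k$-means and $k$-medians clustering. STOC 2019.
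- [MRSS26] A. Munteanu, M. Russo, D. Saulpic, C. Schwiegelshohn. Terminal dimension reduction for time series with applications. arXiv:2607.09490, 2026.
- [OAI26] OpenAI. A doubling Hilbert subset with no finite-dimensional bi-Lipschitz embedding. Preprint, github.com/openai/math, 2026.
- [PR23] I. Psarros, D. Rohde. Random projections for curves in high dimensions. SoCG 2023.
- [Sch07] R. Schul. Subsets of rectifiable curves in Hilbert space: the analyst's TSP. *J. Anal. Math.* 103, 2007.
- [Ver18] R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.

## A Missing Proofs

### Proof of Lemma 8

The integrand is lower semicontinuous, and hence measurable. Put $r_j=2^{1-j}R$ for $j\ge0$. At most $2c$ of the intervals $[kr_0,(k+1)r_0]$ meet $\gamma^{-1}(B(x_0,R))$, because $\gamma$ maps each such interval into $B(x_0,3R)$. So it suffices to bound the integral of $N(\operatorname{Sec}_R(\gamma(s)),\eta)$ over one interval $J$ of length $r_0$.

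Let $\omega=\eta/24$, and let $\kappa$ be the power of two in $(\eta/(2000c),\eta/(1000c)]$. Put
$$h_j=2cr_j,\qquad v_j(s)=\frac{\gamma(s+h_j)-\gamma(s-h_j)}{2h_j}.$$
Call $(s,j)$ *straight* if
$$\|\gamma(s+u)-\gamma(s)-uv_j(s)\|\le\kappa r_j\qquad\text{for all }|u|\le h_j.$$
In this case an arc of length $4cr_j$ lies in a ball of radius $h_j\|v_j(s)\|+\kappa r_j$. Packedness gives
$$h_j\|v_j(s)\|\ge3r_j,\qquad\text{and so}\qquad\|v_j(s)\|\ge1/c.\tag{7}$$
Call a straight pair *flat* if $\Gamma\cap B(\gamma(s),r_j)$ lies within distance $\omega r_j$ of the line $\gamma(s)+\mathbb Rv_j(s)$.

**Step 1: few pairs are not straight.** In this step only, make $\gamma$ constant on each side of the $h_0$-neighborhood of $J$. This does not affect straightness for $s\in J$. Let
$$T_h(s)=\frac{\gamma(s+h)-\gamma(s)}h,\qquad E(h)=\int_{\mathbb R}\|T_h(s)\|^2ds.$$
Jensen's inequality gives $E(h)\le5cr_0$.

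Let $K$ be the power of two in $[16c/\kappa,32c/\kappa)$. Put $H=2h_j$ and $h=H/K$. Then $T_H(s)$ is the average of the vectors $T_h(s+ih)$ for $0\le i<K$. Let $\operatorname{var}(s)$ be their mean squared distance from this average. Translation invariance gives $\int\operatorname{var}=E(h)-E(H)$.

Suppose $\operatorname{var}(s-h_j)\le K^{-2}$. By Cauchy–Schwarz, the function $u\mapsto\gamma(s-h_j+u)-\gamma(s-h_j)-uv_j(s)$ has norm at most $h$ at the multiples of $h$ in $[0,H]$. It is $2$-Lipschitz, so its norm is at most $2h$ on all of $[0,H]$. Since $4h\le\kappa r_j$, the pair $(s,j)$ is straight.

Thus the $s\in J$ for which $(s,j)$ is not straight have measure at most $K^2(E(2h_j/K)-E(2h_j))$. The sum over $j$ telescopes, and is at most $5cr_0K^2\log_2K$.

**Step 2: few straight pairs are not flat.** Fix $s^*\in J$, and let $\Gamma'=\Gamma\cap B(\gamma(s^*),3r_0)$. Let $\mathcal H(\zeta)$ be the infimum of the total diameter of a countable cover of $\Gamma'$ by sets of diameter at most $\zeta$. This is nonincreasing in $\zeta$, and it is at most $\mu(\Gamma')\le3cr_0$.

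Fix $j$ and write $r=r_j$. Among the points $\gamma(s)$ with $s\in J$ and $(s,j)$ straight but not flat, take a maximal $5r$-separated set $x_1,\dots,x_p$. Take any cover of $\Gamma'$ by sets of diameter at most $\kappa r$. We claim that its members inside $B(x_i,2r)$ have total diameter at least $(4+\omega/4)r$.

Write $x_i=\gamma(s)$ and $v=v_j(s)$, and consider the line $x_i+\mathbb Rv$. By (7), straightness applies to the arc $\{\gamma(s+u):|u|\|v\|\le(2-3\kappa)r\}$. This arc projects onto an interval of the line of length at least $(4-8\kappa)r$. So the cover sets that meet the arc have at least this total diameter. They lie in $B(x_i,2r)$ and within $2\kappa r$ of the line.

Since the pair is not flat, some $y\in\Gamma\cap B(x_i,r)$ is farther than $\omega r$ from the line. As $\Gamma$ is connected and unbounded, it has points at every distance from $y$. So the cover sets that meet $\Gamma\cap\bar B(y,\omega r/2)$ have total diameter at least $\omega r/2$. They lie in $B(x_i,2r)$ and farther than $(\omega/2-\kappa)r\ge2\kappa r$ from the line. The two families are therefore disjoint, and the claim follows from $\kappa\le\omega/32$.

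The balls $B(x_i,2r)$ are disjoint. Replacing the sets inside each ball by the ball itself gives
$$\mathcal H(4r_j)\le\mathcal H(\kappa r_j)-p\omega r_j/4.$$
Hence the $s\in J$ for which $(s,j)$ is straight but not flat have measure at most
$$5cpr_j\le\frac{20c}\omega\big(\mathcal H(\kappa r_j)-\mathcal H(4r_j)\big).$$
The sum over $j$ telescopes, and is at most $(60c^2/\omega)\log_2(4/\kappa)\,r_0$.

**Step 3: counting directions.** Let $M_j(s)$ be the mean of $\gamma'$ over the dyadic subinterval of $J$ of length $r_j$ that contains $s$. For uniformly random $s\in J$, this is a martingale in the unit ball. Record $M_0(s)$, and then record $M_j(s)$ whenever it differs from the last recorded value by more than $\kappa$. Martingale increments between stopping times are orthogonal, so the expected number of records is at most $1+\kappa^{-2}$.

Every vector in $\operatorname{Sec}_R(\gamma(s))$ comes from a pair $y,z$ with $r_j/4\le\|y-z\|<r_j/2$ for some $j\ge0$. Both points then lie in $B(\gamma(s),r_j)$.

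Suppose $(s,j)$ is flat. The component of $y-z$ orthogonal to $v_j(s)$ has norm at most $8\omega\|y-z\|$. So the direction of $y-z$ is within $12\omega=\eta/2$ of $\pm v_j(s)/\|v_j(s)\|$. Straightness gives $\|M_j(s)-v_j(s)\|\le2\kappa$, so $v_j(s)$ is within $3\kappa$ of a record $M$. By (7), their directions differ by at most $6c\kappa\le\eta/2$. Hence the balls of radius $\eta$ around the vectors $\pm M/\|M\|$ cover the directions from all flat levels.

Suppose $(s,j)$ is not flat. By (2), $\Gamma\cap B(\gamma(s),r_j)$ has an $(\eta r_j/16)$-net with at most $32c/\eta$ points. The direction of $y-z$ is within $\eta$ of a direction between two net points. So $(32c/\eta)^2$ balls cover this level.

Therefore $N(\operatorname{Sec}_R(\gamma(s)),\eta)$ is at most twice the number of records plus $(32c/\eta)^2$ times the number of levels that are not flat. By the three steps, the integral of this bound over $J$ is at most $(c/\eta)^{O(1)}R$. ∎

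### Proof of Lemma 16

For $k\in\mathbb Z$, let $h_k=2^k/(2d^2)$. Let $\mathcal T_k$ be the Freudenthal triangulation [Fre42], cut out by the hyperplanes $w_a\in h_k\mathbb Z$ and $w_a-w_b\in h_k\mathbb Z$. It refines $\mathcal T_{k+1}$, and its simplices have diameter $\sqrt d\,h_k\le2^k/2$.

Let $I_k$ denote affine interpolation at the vertices of $\mathcal T_k$. Each simplex has one edge in each coordinate direction. So on a simplex, $I_k$ increases Lipschitz constants by a factor of at most $\sqrt d$.

Let $G_k(w)$ be the mean of $F$ over $B(w,2^k)$, and put $u_k=I_kG_k$. Let $K=400d$, and choose $k^*$ with $K2^{k^*}\ge2\operatorname{diam}\tau$. Define
$$\xi_k(w)=\min\Big\{1,\max\Big\{0,\,2-\frac{\operatorname{lfs}(w)}{K2^k}\Big\}\Big\},\qquad f=u_{k^*}+\sum_{k<k^*}I_k\big(\xi_k\cdot(u_k-u_{k+1})\big).$$
Only finitely many terms are nonzero, since $\operatorname{lfs}\ge400$.

Fix $y\in\tau$, and write $A=A_y$ and $B=B(y,L/16)$. Let $k_0$ be the least integer with $K2^{k_0}\ge2L$. Then $k_0\le k^*$ and $2^{k_0}\le L/100$.

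For $k\ge k_0$, we have $\xi_k=1$ on every simplex of $\mathcal T_k$ that meets $B$. As the triangulations are nested, these terms and $u_{k^*}$ sum to $u_{k_0}$ on $B$. For $k\le k_0-4$, we have $\xi_k=0$ on these simplices. So on $B$, the map $f$ equals $u_{k_0}$ plus the three terms with $k_0-3\le k<k_0$.

Let $k\le k_0$, and consider a simplex of $\mathcal T_k$ that meets $B$. All averages that define $G_k$ on it are taken inside $B(y,L/4)$, where $F-A$ is $\rho$-Lipschitz by Lemma 15(ii). Hence on the simplex:

- $G_k-A$ is $\rho$-Lipschitz, and $\|G_k-F\|\le\rho2^k$.
- The derivative of $G_k$ is $d\rho2^{-k}$-Lipschitz. This is because two balls of radius $2^k$ with centers $w,w'$ have symmetric difference of relative volume at most $d\|w-w'\|2^{-k}$.

By the second property, $G_k$ differs from its tangent map at a vertex by a $\rho/(2\sqrt d)$-Lipschitz function. After interpolation, $u_k-A$ is therefore $2\rho$-Lipschitz on the simplex, and $\|u_k-F\|\le3\rho2^k$ there.

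For $k<k_0$, the difference $e_k=u_k-u_{k+1}$ is thus affine, $4\rho$-Lipschitz and bounded by $9\rho2^k$ on the simplex. If $p$ is one of its vertices, then
$$I_k(\xi_ke_k)=\xi_k(p)\,e_k+I_k\big((\xi_k-\xi_k(p))\,e_k\big).$$
The function $\xi_k$ is $1/(K2^k)$-Lipschitz, so the argument of the last interpolation is $11\rho/K$-Lipschitz. Each of the three terms is therefore $5\rho$-Lipschitz, and it is bounded by $9\rho2^k$.

Summing, $f-A$ is $17\rho$-Lipschitz on $B$, and $\|f(y)-F(y)\|\le12\rho2^{k_0}\le\rho L$.

Finally, on $B$ the map $f$ is affine on each simplex of $\mathcal T_{k_0-3}$, and $h_{k_0-3}=\Omega(L/d^3)$. A segment in $B$ crosses $O(d^3)$ hyperplanes from each of the $O(d^2)$ families. ∎

### Proof of Theorem 18

We use the following form of the result of [LN17]. For $N^{-0.49}\le\varepsilon\le1/4$, there is a set $X_N$ of $N$ points all of whose $(1\pm\varepsilon)$-embeddings have dimension $\Omega(\varepsilon^{-2}\log N)$.

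(a) Take a polygonal curve through $X_N$ with $N=\lfloor c/2\rfloor$.

For the other two parts, fix a unit vector $e_0$. Consider a curve with edges of length at most $\sqrt2$, which alternately are orthogonal to $e_0$ and advance by exactly $1$ in direction $e_0$. A ball of radius $r$ meets at most $4r+4$ of its edges, each in length at most $\min\{\sqrt2,2r\}$. So the curve is $14$-packed.

(b) The idea is similar to the obstruction to linear maps in [IN07, Remark 4.1]. Let $N=\lfloor\sqrt m\rfloor$, and place $X_N$ orthogonally to $e_0$. Let $v_1,v_2,\dots$ be the unit directions between its pairs of points, one for each pair. Take the curve with edge vectors $v_1,e_0,v_2,e_0,\dots$. A linear $(1\pm\varepsilon)$-embedding of this curve is also one of $X_N$.

(c) Let $M=7^t+1$, and suppose $m\ge2M^2$. Take points $a_1,\dots,a_M$ orthogonal to $e_0$ with all mutual distances equal to $1$. Comparing the volumes of balls of radii $1/4$ and $7/4$ shows that no map into $\mathbb R^t$ is a $(1\pm\frac12)$-embedding of these points, or of any translate of them.

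For $i=1,\dots,\lfloor m/2\rfloor$ in turn, let a curve visit $ie_0+a_{p_i}$ and then $ie_0+a_{q_i}$. The pairs $(p_i,q_i)$ of distinct indices are chosen independently and uniformly. Any fixed map embeds this random curve with probability at most $(1-M^{-2})^{\lfloor m/2\rfloor}<1/2$. This contradicts the assumption on $f$. Hence $m<2(7^t+1)^2$, and so $t=\Omega(\log m)$. ∎
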